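\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathrm d}
\newcommand{\PM}{\operatorname{PM}}\newcommand{\supp}{\operatorname{supp}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{\mathcal H}\newcommand{\tn}[1]{\|#1\|_{\T}}\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[Separating polars by counting digits]{Separating the polars of sets of uniqueness\protect\\and of $H^{(d)}$-sets by counting digits}
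\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Vlas\'ak's theorem that there is a perfect set of uniqueness supporting a continuous probability measure which vanishes on the $H^{(d)}$-sets of all dimensions $d$. Our set is explicit. It is defined by counting digits of two kinds in dyadic blocks of the factorial expansion. The count gives uniqueness at once. Since it hardly constrains any bounded number of digits, the measure annihilates every $H^{(d)}$-set. The set also satisfies Herz's criterion, which gives spectral synthesis and finite-rank atomic approximation by operators of norm at most one.
\end{abstract}
\maketitle

\section{Introduction}
One way to compare two families of thin sets is to compare the measures which vanish on them. The \emph{polar} $\mathcal A^\perp$ of a family $\mathcal A$ of compact subsets of $\T=\R/\Z$ consists of the finite positive Borel measures $\nu$ with $\nu(K)=0$ for all $K\in\mathcal A$. Let $U$ be the family of compact sets of uniqueness: $E\in U$ means that the only trigonometric series converging to zero everywhere off $E$ is the zero series. Let $U_0$ be the larger family of compact sets which are null for all Rajchman measures, the measures with Fourier coefficients tending to zero.

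The basic examples of sets of uniqueness are the $H^{(d)}$-sets of Rajchman and Piatetski-Shapiro. Write $\e(x)=\exp(2\pi ix)$, and for $a\in\Z^d$ define $m_a:\T\to\T^d$ by $m_a(x)=ax$.
\begin{definition}\label{def:H}
Call a sequence $(a^j)$ in $\Z^d$ \emph{quasi-independent} if $|\alpha\cdot a^j|\to\infty$ whenever $\alpha\in\Z^d\setminus\{0\}$. A compact set $K\subset\T$ belongs to $H^{(d)}$ if, for some quasi-independent sequence $(a^j)$ in $\N^d$, all the sets $m_{a^j}(K)$ miss one nonempty open rectangle $J\subset\T^d$. The union of the classes $H^{(d)}$, $d\ge1$, is denoted by $\HH$.
\end{definition}
Piatetski-Shapiro proved that $\HH\subset U$ \cite{PS52}; see also \cite{KL}. Hence $U_0^\perp\subset U^\perp\subset\HH^\perp$. By work of Lyons, the smallest of these polars is the class of positive Rajchman measures \cite{Lyons84}, and it differs from the largest \cite{Lyons87}. Kaufman showed that the first inclusion is strict \cite{Kaufman}. Vlas\'ak showed that the polars $(H^{(d)})^\perp$ are pairwise distinct and asked about the second inclusion \cite{V14}. He recently answered that question with the following result \cite[Theorem~1.2]{V26}, of which we give a new proof.

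\begin{theorem}\label{thm:main}
There is a continuous probability measure $\mu$ on $\T$ whose support $E$ is a perfect set of uniqueness, and which satisfies
\[
\mu(K)=0\qquad\text{for all }d\ge1\text{ and all }K\in H^{(d)}.
\]
In particular, $U^\perp\subsetneq\HH^\perp$. In addition, $E$ is a set of spectral synthesis, and the pseudomeasures supported by $E$ have a uniformly bounded finite-rank atomic approximation.
\end{theorem}
Proposition~\ref{prop:synthesis} states the approximation precisely. It holds on the circle and on the line with norm bound $1$, where \cite{V26} has $80$ on the line and a fixed multiple of $80$ on the circle.

We now define $E$ and $\mu$, using expansions $\sum_{k\ge5}z_k/k!$ with digits $0\le z_k\le k-1$. A digit $z_k$ is called
\[
\text{\emph{outer} if }z_k\in\{0,k-1\},\qquad\text{\emph{inner} if }2\le z_k\le k-3.
\]
The values $1$ and $k-2$ will not be used. Divide the positions $k\ge5$ into the blocks
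\[
B_n=\{k:2^n<k\le2^{n+1}\}\qquad(n\ge2).
\]
Let $\mathcal Z$ be the compact space of sequences $z=(z_k)_{k\ge5}$ of outer and inner digits which obey the rule
\begin{equation}\label{eq:rule}
\text{in each block, either all or exactly half of the digits are outer.}
\end{equation}
Let $I=I(z)$ be the set of positions of the inner digits. A probability $\PP$ on $\mathcal Z$ is defined in two steps. First, independently for each $n$, choose $I\cap B_n$ uniformly from the family consisting of the empty set and all subsets of $B_n$ with $2^{n-1}$ elements. Then, given $I$, choose the digits independently, each uniformly among the values of its kind. Put
\begin{equation}\label{eq:coding}
\pi(z)=\sum_{k\ge5}\frac{z_k}{k!},\qquad E=\pi(\mathcal Z),\qquad\mu=\pi_*\PP.
\end{equation}
Since $E\subset[0,1/24]$, we may regard $E$ and $\mu$ as living on either $\R$ or $\T$.

The proof rests on three observations. First, the proportion of outer digits in $B_n$ agrees on $E$ with a function whose Fourier algebra norm is bounded and whose integral tends to zero. This proportion is always $1/2$ or $1$, and uniqueness follows. Second, \eqref{eq:rule} allows tails consisting only of outer digits, so $E$ contains the endpoints of its basic intervals. This gives synthesis. Third, two adjacent inner digits nearly cancel the character $\e(bx)$, where the position of the digits depends on the size of $b$. A given rectangle $J$ involves only boundedly many characters, and with probability bounded below all the digits they require are inner. This gives $\mu\in\HH^\perp$.

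In \cite{V26} the set is a symmetric Cantor set with random increments, and the proof uses a Gaussian sampling inequality, two almost-sure estimates, Gaussian limit laws and an induction over quotients of tori. None of these is needed here. We do take from that paper the full-support formulation in Theorem~\ref{thm:full} and the approximation of densities by functions of finitely many digits. The other ingredients have classical sources. Proving uniqueness by functions which equal one near the set and tend weak-star to zero is the method of Piatetski-Shapiro \cite{PS52,KL}, who also studied sets defined by bounds on digit frequencies \cite{PS54}. Averages of dilates which are \emph{close} to one on a set are a standard way to prove membership in $U_0$; see \cite[Chapter~1]{Lev}. The exact count \eqref{eq:rule} is what lets us obtain membership in $U$. The synthesis argument is that of Herz \cite{Herz}, and we include it in full.

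\section{Conventions and standard facts}\label{sec:tools}
We write $\tn{x}=\dist(x,\Z)$. Let $G$ be $\T$ or $\R$, and let the frequency $q$ range over $\Z$ or $\R$ respectively. The Fourier algebra $A(G)$ consists of the functions $f(x)=\sum_qa(q)\e(qx)$, respectively $f(x)=\int a(q)\e(qx)\dd q$, with $\|f\|_A=\|a\|_1<\infty$. By the Plancherel theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:conv}
\|f*g\|_A\le\|f\|_2\|g\|_2\qquad(f,g\in L^2(G)).
\end{equation}
The space of pseudomeasures is $\PM(G)=A(G)^*$, and $\PM_G(E)$ denotes the subspace of those supported by $E$. Equivalently, $S\in\PM_G(E)$ if $\langle S,f\rangle=0$ for every $f\in A(G)$ vanishing on a neighborhood of $E$. For such $S$ put
\[
\widehat S(q)=\langle S,\chi\,\e(q\,\cdot)\rangle,
\]
where $\chi=1$ if $G=\T$, and $\chi\in C_c^\infty(\R)$ equals one near $E$ if $G=\R$. Then $\|S\|=\sup_q|\widehat S(q)|$, and $\langle S,f\rangle$ is the sum or integral of $a(q)\widehat S(q)$.

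The set $E$ is a set of \emph{spectral synthesis} in $G$ if $\langle S,f\rangle=0$ for all $S\in\PM_G(E)$ and all $f\in A(G)$ vanishing on $E$. We use the classical fact that $E\in U$ if and only if no nonzero $S\in\PM_\T(E)$ has $\widehat S(q)\to0$ as $|q|\to\infty$. For this background see \cite{KL,Rudin}.

\section{Geometry and two digit estimates}\label{sec:digits}
Put $N_n=(2^n)!$ for $n\ge2$.
\begin{lemma}\label{lem:geometry}
The set and the measure in \eqref{eq:coding} have the following properties.
\begin{enumerate}
\item[(a)] $E$ is a perfect compact subset of $[0,1/24]$, and $\mu$ is continuous with support $E$.
\item[(b)] Let $x=\pi(z)$. Then $\tn{(k-1)!\,x}\le1/k$ if $z_k$ is outer, and $\tn{(k-1)!\,x}\ge2/k$ if $z_k$ is inner.
\item[(c)] In both $\R$ and $\T$, a multiple of $1/N_n$ either belongs to $E$ or has distance at least $1/N_n$ from $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
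We use the telescoping identity
\begin{equation}\label{eq:telescope}
\sum_{l>k}\frac{l-1}{l!}=\frac1{k!}.
\end{equation}
With $k=4$ it gives $E\subset[0,1/24]$. The map $\pi$ is continuous. The measure $\PP$ is a product over the blocks, and in each block every permitted word has a probability in $(0,1/2]$. Thus $\PP$ has full support and no atoms. A real number has at most two factorial expansions, so $\mu$ has no atoms either, and its support $E$ is therefore perfect. This proves (a).

By \eqref{eq:telescope}, the number $(k-1)!\,x$ lies in $[z_k/k,(z_k+1)/k]$ modulo one. This proves (b).

For (c), let $x=\pi(z)$ and $x^-=\sum_{5\le k\le2^n}z_k/k!$, which is a multiple of $1/N_n$. Replace all digits with $k>2^n$ by $0$, or all of them by $k-1$. Both new sequences obey \eqref{eq:rule}, and by \eqref{eq:telescope} they represent $x^-$ and $x^-+1/N_n$. So $x$ lies between two consecutive multiples of $1/N_n$ which belong to $E$. Every other multiple has distance at least $1/N_n$ from $x$.
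\end{proof}

\begin{lemma}\label{lem:inner}
If $R$ is a set of at most $r$ positions, all of them at least $8r$, then $\PP(R\subset I)\ge8^{-r}$.
\end{lemma}
\begin{proof}
Suppose that a block $B_n$, of length $2h$, contains $s\ge1$ elements of $R$. Its largest element is $4h\ge8r$, so $s\le h/2$. The set $I\cap B_n$ is nonempty with probability at least $1/2$, and in that case it is a uniformly chosen subset of size $h$. Hence
\[
\PP(R\cap B_n\subset I)\ge\frac12\prod_{i=0}^{s-1}\frac{h-i}{2h-i}\ge\frac12\,4^{-s}\ge8^{-s}.
\]
The blocks are independent, so these bounds multiply.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $k\ge6$ and $(k-1)!<2|b|\le k!$. If $u$ and $v$ are independent uniformly distributed inner digits in positions $k-1$ and $k$, then
\[
\left|\mathbb E\,\e\left(\frac{bu}{(k-1)!}+\frac{bv}{k!}\right)\right|\le\varepsilon_k:=\frac{9k}{(k-4)(k-5)}.
\]
\end{lemma}
\begin{proof}
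The expectation is the average of $\e(bw/k!)$, where $w=ku+v$, over $(k-4)(k-5)$ distinct integers $w$ in the range $0\le w<k(k-1)$. Since $0<|b|/k!\le1/2$, the geometric sum over the whole range satisfies
\[
\Bigl|\sum_{0\le w<k(k-1)}\e(bw/k!)\Bigr|\le\frac1{|\sin(\pi b/k!)|}\le\frac{k!}{2|b|}<k.
\]
The average omits $k(k-1)-(k-4)(k-5)<8k$ of these terms, each of modulus one.
\end{proof}

\section{Uniqueness and bounded synthesis}\label{sec:PM}
\begin{proposition}\label{prop:tail}
Every $S\in\PM_\T(E)$ satisfies
\[
\|S\|\le14\limsup_{|q|\to\infty}|\widehat S(q)|.
\]
Consequently $E\in U$.
\end{proposition}
\begin{proof}
For $k\ge5$ consider the trapezoid on $\T$ given by
\[
\varphi_k=\frac{4k}3\,\one_{[-3/(2k),\,3/(2k)]}*\one_{[-3/(8k),\,3/(8k)]}.
\]
It takes values in $[0,1]$, equals $1$ for $\tn y\le9/(8k)$, and vanishes for $\tn y\ge15/(8k)$. Its integral is $3/k$, and $\|\varphi_k\|_A\le2$ by \eqref{eq:conv}. Define
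\[
u_n(x)=2^{-n}\sum_{k\in B_n}\varphi_k\bigl((k-1)!\,x\bigr),\qquad F_n=3u_n-2u_n^2.
\]
By Lemma~\ref{lem:geometry}(b), near a point $\pi(z)$ the function $u_n$ is constant and equal to the proportion of outer digits of $z$ in $B_n$. By \eqref{eq:rule} this proportion is $1/2$ or $1$, and the polynomial $3u-2u^2$ equals one at both values. Hence $F_n=1$ on a neighborhood of $E$.

Dilation by a positive integer preserves both the $A$-norm and the integral. So $\|u_n\|_A\le2$ and $\int u_n\le3\cdot2^{-n}$. Also $0\le F_n\le3u_n$. Writing $F_n(x)=\sum_lc_{n,l}\e(lx)$, we obtain
\[
\sum_l|c_{n,l}|\le3\cdot2+2\cdot2^2=14,\qquad|c_{n,l}|\le\int F_n\le9\cdot2^{-n}.
\]
Fix $p\in\Z$ and $L\in\N$. Since $F_n=1$ near $E$,
\[
\widehat S(p)=\langle S,F_n\,\e(p\,\cdot)\rangle=\sum_lc_{n,l}\widehat S(p+l).
\]
Separating the terms with $|p+l|\le L$ gives
\[
|\widehat S(p)|\le9\cdot2^{-n}(2L+1)\|S\|+14\sup_{|q|>L}|\widehat S(q)|.
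\]
Let $n\to\infty$ and then $L\to\infty$. This proves the inequality, and $E\in U$ follows from the characterization in Section~\ref{sec:tools}.
\end{proof}

The next statement is Herz's theorem \cite{Herz} for our set. Its proof uses only Lemma~\ref{lem:geometry}(c).
\begin{proposition}\label{prop:synthesis}
Let $G=\T$ or $G=\R$. There are linear operators $R_n:\PM_G(E)\to\PM_G(E)$, $n\ge2$, whose values are linear combinations of the point masses at the finite set $E\cap N_n^{-1}\Z$, such that
\begin{equation}\label{eq:synbound}
\|R_nS\|\le\|S\|,\qquad|\widehat{R_nS}(q)-\widehat S(q)|\le\frac{4|q|}{N_n}\|S\|.
\end{equation}
Moreover, $R_nS\to S$ weak-star for every $S\in\PM_G(E)$, and $E$ is a set of spectral synthesis in $G$.
\end{proposition}
\begin{proof}
Write $N=N_n$. For $0<h\le1/N$ let
\[
\Delta_h=h^{-1}\one_{[-h/2,h/2]}*\one_{[-h/2,h/2]}
\]
be the triangle of height one with base $[-h,h]$. By \eqref{eq:conv} it depends continuously on $h$ in $A(G)$. With $y$ running through the multiples of $1/N$ in $G$, put
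\[
R_nS=\sum_y\langle S,\Delta_{1/N}(\cdot-y)\rangle\,\delta_y.
\]
If $y\notin E$ and $h<1/N$, then $\Delta_h(\cdot-y)$ vanishes near $E$ by Lemma~\ref{lem:geometry}(c), so $S$ annihilates it. Letting $h\to1/N$ shows that the coefficient of $\delta_y$ is zero. Thus $R_nS$ has the stated form.

Let $\kappa(t)=(\sin\pi t/\pi t)^2$, with $\kappa(0)=1$, be the Fourier transform of the triangle with base $[-1,1]$. For real $q$ and $x$ we have
\begin{equation}\label{eq:interp}
\sum_{y\in N^{-1}\Z}\e(qy)\Delta_{1/N}(x-y)=\sum_{l\in\Z}w_l\,\e\bigl((q+lN)x\bigr),\qquad w_l=\kappa(q/N+l).
\end{equation}
Indeed, after multiplication by $\e(-qx)$ the left side is the $1/N$-periodization of $\Delta_{1/N}(x)\e(-qx)$, and the Fourier coefficients of this continuous function are the summable numbers $w_l$. These are nonnegative, and taking $x=0$ gives $\sum_lw_l=1$. Multiply \eqref{eq:interp} by $\chi$, so that the series converges in $A(G)$, and apply $S$. The result is
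\[
\widehat{R_nS}(q)=\sum_lw_l\,\widehat S(q+lN).
\]
This is a convex combination. Hence $\|R_nS\|\le\|S\|$ and $|\widehat{R_nS}(q)-\widehat S(q)|\le2(1-w_0)\|S\|$. Since $1-\kappa(t)\le\min(1,\pi^2t^2/3)\le2|t|$, we obtain \eqref{eq:synbound}.

By \eqref{eq:synbound} and dominated convergence, $\langle R_nS,f\rangle\to\langle S,f\rangle$ for every $f\in A(G)$. If $f$ vanishes on $E$, then every $\langle R_nS,f\rangle$ is zero, and so $\langle S,f\rangle=0$.
\end{proof}

\section{Lower bounds for quasi-independent images}\label{sec:full}
The following theorem gives our measure the full-support property of \cite[Theorem~7.1]{V26}, with a uniform lower bound.
\begin{theorem}\label{thm:full}
Let $d\ge1$ and let $J\subset\T^d$ be nonempty and open. There is $c(J)>0$ such that
\begin{equation}\label{eq:lower}
\liminf_{j\to\infty}\nu\bigl(m_{a^j}^{-1}(J)\bigr)\ge c(J)\,\nu(\T)
\end{equation}
for every quasi-independent sequence $(a^j)$ in $\Z^d$ and every finite positive measure $\nu\ll\mu$. In particular, if $\nu\ne0$, every weak-star cluster point of $(m_{a^j})_*\nu$ has support $\T^d$.
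\end{theorem}
\begin{proof}
\emph{A polynomial minorant.} Take a continuous function $0\le\psi\le\one_J$ with positive integral, and approximate it uniformly from below by a real trigonometric polynomial. This gives
\[
P(\theta)=p_0+\sum_{\alpha\in\Lambda}p_\alpha\e(\alpha\cdot\theta)\le\one_J(\theta),\qquad p_0>0,
\]
with $\Lambda\subset\Z^d\setminus\{0\}$ finite and nonempty. Put $r=2|\Lambda|$ and $c(J)=8^{-r}p_0$. We shall prove that
\begin{equation}\label{eq:g}
\liminf_{j\to\infty}\int g\,\one_J(a^j\pi)\dd\PP\ge c(J)\int g\dd\PP\qquad(0\le g\in L^1(\PP)).
\end{equation}
The choice $g=(\mathrm d\nu/\mathrm d\mu)\circ\pi$ then gives \eqref{eq:lower}. The integrals in \eqref{eq:g} are continuous in $g\in L^1(\PP)$, uniformly in $j$. We may therefore assume that $g$ depends only on the digits in finitely many blocks.

\emph{Making the relevant digits inner.} For $\alpha\in\Lambda$ and large $j$, define $k=k(j,\alpha)$ by
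\[
(k-1)!<2|\alpha\cdot a^j|\le k!.
\]
Quasi-independence gives $k(j,\alpha)\to\infty$. Let $A_j$ be the event that the digits in positions $k(j,\alpha)-1$ and $k(j,\alpha)$ are inner for every $\alpha\in\Lambda$. There are at most $r$ such positions. For large $j$ they all exceed $8r$ and lie beyond the blocks on which $g$ depends. Then $A_j$ is independent of $g$, and Lemma~\ref{lem:inner} gives
\begin{equation}\label{eq:mainterm}
\int_{A_j}g\dd\PP\ge8^{-r}\int g\dd\PP.
\end{equation}

\emph{Cancellation.} Fix such a $j$, fix $\alpha\in\Lambda$, and write $k=k(j,\alpha)$. Condition on $I$ and on all digits except $z_{k-1}$ and $z_k$. This determines $g$ and $\one_{A_j}$. On $A_j$ the two remaining digits are independent uniform inner digits, so Lemma~\ref{lem:cancel} with $b=\alpha\cdot a^j$ gives
\begin{equation}\label{eq:error}
\left|\int_{A_j}g\,\e\bigl((\alpha\cdot a^j)\pi\bigr)\dd\PP\right|\le\varepsilon_{k(j,\alpha)}\int g\dd\PP.
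\end{equation}
Since $g\ge0$ and $\one_J\ge\one_{A_j}P$ along $a^j\pi$, estimates \eqref{eq:mainterm} and \eqref{eq:error} yield
\[
\int g\,\one_J(a^j\pi)\dd\PP\ge\int_{A_j}g\,P(a^j\pi)\dd\PP
\ge\Bigl(8^{-r}p_0-\sum_{\alpha\in\Lambda}|p_\alpha|\,\varepsilon_{k(j,\alpha)}\Bigr)\int g\dd\PP.
\]
The finite sum tends to zero, which proves \eqref{eq:g}.

Finally, let $\nu\ne0$ and let $\sigma$ be a cluster point. Every nonempty open set contains the closure of some nonempty open $J$. The Portmanteau inequality for closed sets and \eqref{eq:lower} give $\sigma(\overline J)\ge c(J)\nu(\T)>0$.
\end{proof}

\section{Separation of the polars}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:geometry}, $\mu$ is a continuous probability measure with perfect support $E$. Proposition~\ref{prop:tail} gives $E\in U$, and Proposition~\ref{prop:synthesis} gives synthesis and the atomic approximation.

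Let $K\in H^{(d)}$, with $(a^j)$ and $J$ as in Definition~\ref{def:H}. For $\nu=\mu|_K$ the left side of \eqref{eq:lower} is zero, so $\mu(K)=0$. Thus $\mu\in\HH^\perp$, while $\mu\notin U^\perp$ because $\mu(E)=1$. The inclusion $U^\perp\subset\HH^\perp$ is therefore strict.
\end{proof}

\begin{remark}
The blocks have to grow. Suppose they all had the same even length $d$. The vectors $a^n=((k-1)!)_{k\in B_n}$ would form a quasi-independent sequence, since the ratios of consecutive coordinates tend to infinity. Each block contains an outer digit, so by Lemma~\ref{lem:geometry}(b) the sets $m_{a^n}(E)$ would miss $(1/4,3/4)^d$. The set $E$ would then itself belong to $H^{(d)}$. The example works because the bound $\|F_n\|_A\le14$ does not depend on the length of the block.
\end{remark}

\end{document}
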